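# Exact thermodynamics and a gapless dilution window for a frustrated magnet on a hierarchical lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve, without replicas, the site-diluted Ising antiferromagnet on the tetrahedral hierarchical lattice introduced by Fortin. The quenched free energy is a geometrically convergent series at every temperature, field and dilution $x$, and the earlier replica scheme gives an upper bound on it. The residual entropy per site is $\frac{3}{10}\ln2+\frac{x}{5}\ln\frac{1377}{64}+O(x^2)$. In zero field every finite sample has a gap of at least twice the exchange constant. We prove that the entropy released below a temperature $T$ in the infinite system is nevertheless bounded above and below by powers of $T$ for $0.40\le x\le0.55$. It is exponentially small at weak and at strong dilution. For every $0<x<1$ the ground-state magnetization jumps at each rational field and nowhere else.

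## 1. Introduction

Real-space renormalization is exact on hierarchical lattices [1,2]. With random bonds it acts on the distribution of an effective coupling, from which the quenched free energy can be summed [3]. Frustration can be treated as well. A diamond lattice with antiferromagnetic diagonals has a residual entropy that changes in steps with the diagonal coupling [4], and its magnetization has infinitely many plateaus [5]. The antiferromagnetic diamond lattice without diagonals has also been used to imitate a percolation cluster [6]. In [4–6] the lattice itself has no random vacancies.

Vacancies strongly affect frustrated magnets. The residual entropy of spin ice depends non-monotonically on dilution [7], and missing sites produce a low-temperature anomaly in the specific heat of the triangular antiferromagnet [8]. Fortin [9] proposed a hierarchical lattice of tetrahedra as a model for such effects, and derived an approximate recursion by rearranging the replicated partition function. Its numerical iteration gave an entropy close to Pauling's estimate and susceptibility peaks that move with dilution. It also gave a specific heat that did not look activated around $x\simeq0.3$–$0.5$. The error of the scheme is uncontrolled, however, and the exact specific heat of any finite sample is activated as $T\to0$. The low-temperature behaviour of the infinite system was therefore left open.

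A similar question arises for the two-dimensional $\pm J$ spin glass. There, simulations and scaling arguments support a power-law specific heat despite the discrete spectrum [10,11], because the entropy of a domain wall grows with its size [11]. The separation of a renormalized coupling into an energetic and an entropic part has been studied numerically on hierarchical lattices [12,13]. We borrow this separation and this physical picture.

In this paper we replace the scheme of [9] by an exact one (Section 2) and compute the residual entropy in closed form at weak dilution (Section 3). We then prove that the entropic couplings grow exponentially with the level in an explicit window of dilutions (Section 4). This gives our main result, the low-temperature laws (18)–(20): the system is activated at weak dilution, gapless at intermediate dilution, and activated again at strong dilution. Section 5 proves these laws and locates all the magnetization jumps. No simulation is used.

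## 2. Notations and method

A *block* of level 0 is one bond between two terminals. A block of level $r+1$ has terminals $a,b$, middle sites $c,d$, and two bonds $ab$ and $cd$. It also has four sub-blocks of level $r$, numbered 1 to 4 and placed between $(a,c)$, $(c,b)$, $(a,d)$, $(d,b)$. The exchanges $a\leftrightarrow b$ and $c\leftrightarrow d$ permute these four positions transitively.

The lattice $G_r$ is a block of level $r$. It has $N_r=(2\cdot4^r+4)/3$ sites and contains $4^{r-j}$ blocks of level $j$. Its terminals have degree $2^{r+1}-1$.

Sites are independently occupied ($\epsilon_i=1$) with probability $y=1-x$, and otherwise vacant ($\epsilon_i=0$). With $S_i=\epsilon_i\sigma_i$ and $\sigma_i=\pm1$, the energy is

$$E=\sum_{\langle ij\rangle}S_iS_j-h\sum_iS_i .\tag{1}$$

This is the frustrated case $K'=K$ of [9]. We write $K=1/T$ and denote the disorder average by $[\,\cdot\,]$. Densities are per lattice site. The letters $C,\kappa$ stand for positive constants that depend only on $x$.

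Let $A(S,S')$, with $S,S'\in\{0,\pm1\}$, be the logarithm of the partition function of a block at fixed terminal values, omitting the field on the terminals. At level 0 we have $A=-KSS'$. A prime denotes the next level, and

$$A'(S,S')=-KSS'+\ln\sum_{S_c,S_d}e^{A_1(S,S_c)+A_2(S_c,S')+A_3(S,S_d)+A_4(S_d,S')-KS_cS_d+Kh(S_c+S_d)} .\tag{2}$$

The sum runs over $\pm1$ on an occupied site and over the single value 0 on a vacant one.

As in [9], the state of the terminals is an argument of $A$, so the whole table $A$ depends only on the interior vacancies. Hence $A_1,\dots,A_4$ are independent, identically distributed, and independent of $\epsilon_c,\epsilon_d$. Equation (2) is thus a closed recursion for the law of the table, although neighbouring blocks share sites.

Let $\bar A(\epsilon,\epsilon')$ be the mean of $A$ over the signs of the occupied terminals. The degree of the terminals gives $|A-\bar A|\le2K(2^{r+1}-1)$ at level $r$. Define

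$$g=\bar A'(\epsilon,\epsilon')-\bar A_1(\epsilon,\epsilon_c)-\bar A_2(\epsilon_c,\epsilon')-\bar A_3(\epsilon,\epsilon_d)-\bar A_4(\epsilon_d,\epsilon'),\tag{3}$$

and write $g_r$ when the large block has level $r$. This quantity involves only the four occupations and the centred tables $A_i-\bar A_i$. By linearity of the average, $[\bar A_\rho]=\sum_{r\le\rho}4^{\rho-r}[g_r]$.

Now sum over the interiors of all level-$\rho$ blocks of a large lattice $G_n$, and replace each $A$ by $\bar A$. At most $\frac23 4^{n-\rho}$ bonds and $\frac234^{n-\rho}+2$ sites remain. Bounding their contribution term by term gives

$$\psi:=\lim_{n\to\infty}\frac{[\ln Z_n]}{N_n}=\frac32\sum_{r\ge1}4^{-r}[g_r],\tag{4}$$

with an error of at most $6K\,2^{-\rho}+(K|h|+\ln2)4^{-\rho}$ when $\rho$ terms are kept. The free energy $-T\psi$ is therefore determined exactly for all $T$, $h$ and $x$.

In zero field $A=\bar A-LSS'$, with a single random coupling $L$. If

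$$W_\pm=\sum_{S_c,S_d}\exp\{-KS_cS_d-S_c(\epsilon L_1\pm\epsilon'L_2)-S_d(\epsilon L_3\pm\epsilon'L_4)\},\tag{5}$$

then $g=\frac12\ln(W_+W_-)$. Setting $\epsilon=\epsilon'=1$ gives $L'=K+\frac12\ln(W_-/W_+)$. In the variables $z=e^{-2L}$ and $\omega=e^{-2K}$ this reads

$$z'=\omega\,\frac{\omega+z_1z_2+z_3z_4+\omega z_1z_2z_3z_4}{z_1z_4+z_2z_3+\omega z_1z_3+\omega z_2z_4},\qquad z'=\omega\,\frac{1+z_1z_2}{z_1+z_2},\qquad z'=\omega .\tag{6}$$

The three formulas apply when both middle sites, only $c$, or neither is occupied.

The scheme of [9, Appendix B] can now be compared with (2). It keeps one table $\tilde A_v$ for each number $v$ of interior vacancies. It replaces the four inputs of (2) by their mean given their total number of vacancies, and then averages the output at fixed $v$. The right side of (2) is convex and non-decreasing in every input entry. Jensen's inequality and induction give $\tilde A_v\le[A\,|\,v]$, so the scheme bounds the free energy from above.

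For $h=0$, $T>0$ and $0<x<1$ its error is extensive. Let $\Delta_r\ge0$ be the minimum of $[A\,|\,v]-\tilde A_v$ over the terminal signs. A constant added to an input of (2) is added to the output, so $[\Delta_{r+1}]\ge4[\Delta_r]$. By (6), the values of $z$ for a tetrahedron and for a triangle differ by $\omega(1-\omega)^2/2$. Moreover $\ln W_\pm$ is strictly convex in $(L_1\pm L_2,L_3\pm L_4)$ when all four sites are occupied. Jensen's inequality is therefore strict at level 2 for $v=1$, and $[\Delta_2]>0$.

## 3. Residual entropy at weak dilution

We set $h=0$ until Section 5.2. All energies of a given sample are then integers of the same parity. As $T\to0$,

$$z\simeq e^{\theta}\omega^{k},\qquad g_r=-Ke_r+s_r+o(1).\tag{7}$$

Here $2k$ is the difference between the lowest energies with parallel and with antiparallel terminals, and $k$ is an integer. The *entropic coupling* $\theta$ is the logarithm of the ratio of the two degeneracies.

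Changing each $L_i$ by at most $\delta$ changes $L'$ and $g$ by at most $2\delta$, because $|\delta_1+\delta_2|+|\delta_1-\delta_2|\le2\delta$. In addition, $W_\pm$ has at most four terms. By induction, for all $K$,

$$|L_r-k_rK|\le(2^r-1)\ln2,\qquad|\theta_r|\le2^{r+1}\ln2,\qquad|g_r+Ke_r|\le2^r\ln2 .\tag{8}$$

The same reasoning gives $\partial_Kg_r=O(2^r)$, so $\psi$ is continuously differentiable in $K$. Changing one input at a time gives

$$|\theta'|\le\ln4+\sum_i|\theta_i|,\tag{9}$$

where the sum is restricted to sub-blocks attached to an occupied middle site.

By (8), the limits $T\to0$ and $n\to\infty$ commute for the energy and entropy densities, and

$$e(0)=\frac32\sum_{r\ge1}4^{-r}[e_r],\qquad s(0)=\frac32\sum_{r\ge1}4^{-r}[s_r].\tag{10}$$

Without vacancies, (6) has a cycle of length two: $(k,e^\theta)=(1,1)$ on even levels and $(0,\frac12)$ on odd levels. We call a block with these values *regular*.

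Even levels repair an isolated defect. If both middle sites are occupied and $z_2,z_3,z_4\to\frac12$, the numerator and denominator of the fraction in (6) are both equivalent to $\frac12z_1+\frac14$. The block is then regular whatever $z_1$ is. Appendix A deduces that irregular blocks have probability $O(x)$, uniformly in $r$.

Up to events of probability $O(x^2)$, (6) therefore leaves only two kinds of irregular block:

- An even block with a vacant middle site has $(k,e^\theta)=(1,\frac54)$.
- An odd block with one such sub-block has $(k,e^\theta)=(0,\frac49)$.

A vacant middle site alone leaves an odd block regular. Evaluating (5) in each situation gives the following values.

| Situation | Odd $r$: probability | $e^{2s_r}$ | Even $r$: probability | $e^{2s_r}$ |
|---|---|---|---|---|
| no defect | $1-O(x)$ | $2$ | $1-O(x)$ | $4$ |
| vacant terminal | $2x$ | $9$ | $2x$ | $4$ |
| vacant middle site | $2x$ | $2$ | $2x$ | $5$ |
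| irregular sub-block | $8x$ ($r\ge3$) | $9/5$ | $32x$ ($r\ge4$) | $289/72$ |

Since $|s_r|\le2^r\ln2$, the neglected events contribute $O(x^2)$ to (10). Summing the geometric series,

$$s(0)=\frac3{10}\ln2+\frac{x}{10}\Big(4\ln\frac92+\ln\frac9{10}+\ln\frac54+\ln\frac{289}{288}\Big)+O(x^2)=\frac3{10}\ln2+\frac x5\ln\frac{1377}{64}+O(x^2).\tag{11}$$

Per spin this is $0.20794+0.822\,x+O(x^2)$, whereas Pauling's estimate [7,9] is $0.20273+0.896\,x+O(x^2)$. The agreement noticed in [9] is close, but it is not exact at either order.

## 4. Recursion relations for the entropic couplings

At intermediate dilution, defects multiply instead of being repaired. We say that a block has *type* $j$ if $k=j\in\{0,1\}$. For such a block we put $u=(2j-1)\theta$ and $\zeta=e^\theta$.

Suppose that $c$ is occupied and that sub-block 1 has type $j$. We consider four disjoint situations, with $d$ occupied in the last three. The leading term of (6) is listed below. Dots stand for non-negative terms that may be absent.

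| | Condition | $z'$ for $j=0$ | $z'$ for $j=1$ |
|---|---|---|---|
| (a) | $d$ vacant, $k_2\ge1$ | $\omega/\zeta_1$ | $1/(\zeta_1+\cdots)$ |
| (b) | $k_2,k_3\ge1$, $k_4=1$ | $\omega(1+\cdots)/(\zeta_1\zeta_4)$ | $1/(\zeta_1\zeta_4+\cdots)$ |
| (c) | $k_2\ge1$, $k_3=k_4=0$ | $\omega\zeta_3/\zeta_1$ | $\zeta_3\zeta_4/(\zeta_1\zeta_4+\cdots)$ |
| (d) | $k_2=0$, $k_3=1$, $k_4\ge1$ | $\zeta_1\zeta_2/(\zeta_2\zeta_3+\cdots)$ | $\omega(1+\zeta_1\zeta_2)/(\zeta_2\zeta_3)$ |

The new block has type $1-j$ in (a), (b) and (c), and type $j$ in (d). Respectively,

$$u'\ge u_1,\qquad u'\ge u_1+(2j-1)u_4,\qquad u'\ge u_1+(2j-1)u_3,\qquad u'\ge u_1-(2j-1)u_3 .\tag{12}$$

These inequalities require no assumption on the sizes of the $\theta_i$. A large $u_1$ is passed on to the next level, with a shift whose sign is opposite for the two types.

Let $P$, $p$ and $q$ be the probabilities of $k\ge1$, $k=1$ and $k=0$ at level $r$. The total probability of (a)–(d), summed over the four positions, is

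$$\mu_r=4yP\{x+y(pP+q^2+pq)\}\le4 .\tag{13}$$

Appendix B proves that for $0.40\le x\le0.55$ there is an $r_0\ge1$ such that

$$\mu_r\mu_{r+1}\ge1.01\qquad\text{for all }r\ge r_0 .\tag{14}$$

The rest of this section uses only (14). We call a block *$B$-large* if it has type 0 or 1 and $|u|>B$. Let $\lambda_r(B)$ be the probability of this event, and let

$$\pi_r(U)=\min_{j=0,1}{\rm Prob}(k_r=j,\ u_r\ge U).$$

**Producing large blocks.** Two simple blocks occur with probability at least $x^5y$ at every level $r\ge1$.

- A *bare bond* has both middle sites vacant. It has type 1 and $u=0$.
- A *triangle* has $c$ occupied, $d$ vacant, and bare bonds in positions 1 and 2. It has type 0 and $u=\ln2$.

Filling the unspecified positions in (a)–(d) with these blocks costs a probability factor of at least some $\gamma>0$, independent of $r$. This allows three operations.

1. Rules (a) and (d), with a bare bond in position 3 for (d), turn a block of either type into a block of any chosen type without lowering $u$.
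2. Rule (b) adds the values of $u$ of two type-1 blocks placed in positions 1 and 4.
3. With a triangle in position 1, rule (b) or (c) turns a block with $u<-B$, placed in position 4 or 3, into one with $u>B$.

Consequently

$$\pi_{r+1}(U)\ge\gamma\,{\rm Prob}(k_r\in\{0,1\},\,u_r\ge U),\qquad\pi_{r+2}(2U)\ge\gamma^2\pi_r(U)^2,\qquad\pi_{r+2}(B)\ge\tfrac13\gamma^2\lambda_r(B).\tag{15}$$

**Multiplying large blocks.** Fix $\eta=\min(x^5y,\,5\times10^{-5})$. Then $(\mu_r-12\eta)(\mu_{r+1}-12\eta)\ge1.005$ for $r\ge r_0$, and both factors are positive. Fix also an even integer $\ell$ with $\gamma\,1.005^{\ell/2}\ge2$. We claim that, for $\rho\ge r_0$ and $U\ge(2\ell+3)B$,

$$\lambda_i(2B)<\eta\ \text{ for }\rho\le i<\rho+\ell\quad\Longrightarrow\quad\pi_{\rho+\ell+1}(U)\ge2\pi_\rho(U).\tag{16}$$

In a block of level $\rho+\ell$, consider the $4^\ell$ chains of nested sub-blocks that end at level $\rho$. The *surroundings* of a chain consist, at each step, of the two middle sites and the three sibling blocks. They are independent from step to step, and independent of the bottom block.

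Call a chain *open* if two conditions hold at every step. First, after a symmetry has moved the chain to position 1, the middle site $c$ is occupied and one of (a)–(d) holds. Second, no sibling is $2B$-large. The expected number of open chains is at least $\prod_i(\mu_i-12\eta)\ge2/\gamma$.

Suppose that the bottom block of an open chain has type $j$. Every block on the chain then has type $j$ or $1-j$, and the surroundings alone decide which. Iterating (12) gives

$$u_{\rm top}\ge u_{\rm bottom}+(2j-1)\,\Xi ,$$

where $\Xi$ depends only on the surroundings and is a sum of $\ell$ terms of modulus at most $2B$.

Call an open chain *successful* if its bottom block has $u\ge U$, and has type 1 when $\Xi\ge0$ and type 0 when $\Xi<0$. Given the surroundings, this has probability at least $\pi_\rho(U)$. It implies $u_{\rm top}\ge U$.

Every block on a successful chain has $u\ge U-2B\ell>2B$. Two different chains cannot both be successful, because where they separate each passes through a sibling of the other. Their probabilities therefore add. The top block thus has type 0 or 1 and $u\ge U$ with probability at least $2\pi_\rho(U)/\gamma$. The first inequality of (15) now gives (16).

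**Doubling the scale.** Suppose $\lambda_r(B)\ge\eta$ for some $r\ge r_0$. Choose $m$ with $2^m\ge2\ell+3$ and put $U=2^mB$. By (15), $\pi_{r+2+2m}(U)\ge\delta$, where $\delta>0$ depends on neither $r$ nor $B$.

A probability cannot exceed 1, so (16) can be applied at most $\log_2(1/\delta)$ times in succession. Hence there is a constant $\ell_0$, independent of $r$ and $B$, such that $\lambda_{r'}(2B)\ge\eta$ for some $r<r'\le r+\ell_0$.

The triangle gives $\lambda_{r_0}(\frac12)\ge\eta$, which starts an induction. Using (15) once more, we conclude that for every $i\ge0$ there is a level $r\le r_0+2+i\ell_0$ with

$${\rm Prob}(k_r=1,\ \theta_r\ge2^{i-1})\ge\gamma^2\eta/3 .\tag{17}$$

At these levels, a fixed fraction of the blocks has excitations of energy 2 whose entropy exceeds that of the ground states by a power of the block size.

## 5. Calorimetry and magnetization in the dilute case

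### 5.1. Low-temperature entropy

Calorimetry measures $s(T)-s(0)$, the integral of $C_v/T$ up to the temperature $T$. We prove that in zero field, for $0<T\le1$,

$$s(T)-s(0)\le CT\qquad\text{for every }x,\tag{18}$$

$$s(T)-s(0)\le Ce^{-\kappa/T}\qquad\text{for }x\le1/2000\text{ and for }x>3/4,\tag{19}$$

$$s(T)-s(0)\ge\kappa T^{\alpha}\qquad\text{for }0.40\le x\le0.55,\tag{20}$$

where $\alpha=2\ell_0$ is finite.

For a finite graph $G$, let $Z^0_G$ be the contribution of the ground states to $Z_G$, and put $R_G=\ln(Z_G/Z_G^0)$. This function of $K$ is non-negative, non-increasing and convex. By (4) and (10), its density is $R(K)=\psi+Ke(0)-s(0)$. Since $s(T)-s(0)=R-K\,\partial_KR$, convexity gives

$$R(K)\le s(T)-s(0)\le2R(K/2).\tag{21}$$

It therefore suffices to bound $R$.

**Lower bound.** Choose $i$ with $2K\le2^{i-1}<4K$, and take the level $r$ provided by (17). A block with occupied terminals, $k=1$ and $\theta\ge2K$ has

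$$R_G\ge\ln(1+e^{\theta-2K})\ge\ln2 .$$

Consider such a block in position 1 of a parent in which $b$ and $d$ are vacant. The four conditions on $a,b,c,d$ cost a factor $x^2y^2$ and are independent of the interior. No cycle of occupied sites can then use both a bond of this block and a bond outside it.

In zero field the partition function factorizes, up to a power of 2, over sets of bonds that share no cycle. So $R_G$ is additive over these blocks and the rest of the lattice, and the rest contributes a non-negative amount. Positions 1 of level $r$ have density $\frac38 4^{-r}$, whence

$$R(K)\ge\tfrac18\,x^2y^2\gamma^2\eta\,(\ln2)\,4^{-r}\ge\kappa K^{-2\ell_0}.$$

This proves (20).

**Upper bounds.** We have $R=\frac32\sum_r4^{-r}[g_r+Ke_r-s_r]$. By (8), the quantity in brackets is always at most $2^{r+1}\ln2$ in modulus.

It is much smaller if all proper sub-blocks, at all depths, have $|\theta|\le K/4$. Insert $L_i=k_iK-\theta_i/2$ in (5). Each exponent is then an integer multiple of $K$ plus a term of modulus at most $K/2$, and these integers have the same parity. The non-leading terms therefore change $\ln W_\pm$ by at most $3e^{-K}$.

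The error $\delta_j$ in the approximation $L\simeq kK-\theta/2$ at level $j$ thus satisfies $\delta_0=0$ and $\delta_{j+1}\le2\delta_j+3e^{-K}$. It follows that $|g_r+Ke_r-s_r|\le3\cdot2^re^{-K}$. Let $\Pi_r$ be the probability that some proper sub-block has $|\theta|>K/4$. Then

$$R(K)\le Ce^{-K}+C\sum_{r\ge1}2^{-r}\,\Pi_r .\tag{22}$$

By (8), $\Pi_r=0$ unless $2^r\ge\kappa K$. Hence $R\le C/K$, which proves (18).

If the $\theta_r$ have an exponential tail uniformly in $r$, then

$$\Pi_r\le\min(1,\,C4^re^{-\kappa K})\le C2^{r/2}e^{-\kappa K/4},$$

and (22) is exponentially small. Appendix A proves this tail for $x\le1/2000$. For $x>3/4$, (9) bounds $|\theta_r|/\ln4$ by the total progeny of a branching process with at most four children and mean $4y<1$. This progeny has an exponential tail, which completes the proof of (19).

The first inequality in (21) also holds at finite size. In the window (20), the averaged specific heat therefore obeys no Arrhenius bound with constants independent of the size, and not even a bound $C_v\le CT^{\alpha+1}$. The limits of large size and low temperature give different laws, and the behaviour of the infinite system changes at least twice as $x$ increases.

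### 5.2. Magnetization and susceptibility

Let $0<x<1$, and call a block *sealed* if both its terminals are vacant. Of the sixteen blocks two levels below a given block, eight have both terminals in its interior. A descent by two levels in a random direction therefore ends in a sealed block with probability at least $x^2/2$, independently of the earlier descents.

The fraction of sites that are interior to no sealed block of level at most $j+2i$ is thus at most $O(4^{-j})+(1-x^2/2)^i$. This can be made arbitrarily small, uniformly in the size of the lattice. The expected number of clusters of any given shape inside sealed blocks of level at most $\rho$ in $G_n$ is proportional to $4^{n-\rho}$. Hence each finite connected graph $\Gamma$ has a limiting density $w_\Gamma(x)$ as a cluster, and the magnetization is

$$m(T,h)=\sum_\Gamma w_\Gamma(x)\,M_\Gamma(T,h),\qquad\sum_\Gamma w_\Gamma(x)\,|\Gamma|=y .\tag{23}$$

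The first series converges uniformly. At $T=0$ each $M_\Gamma$ is a non-decreasing step function. Its steps are level crossings of (1), so they lie at rational $h$, as is familiar for diluted antiferromagnets [6,14]. Thus $m(0,h)$ is a pure jump function that is continuous at irrational fields. We now show that every rational field carries a jump.

First, every finite tree has $w_\Gamma>0$. Say that a rooted tree is *realized* if it is the occupied part of some block, with its root at $a$ and with $b$ vacant. A single site is realized at level 0, and there are two constructions.

- Placing two realized trees in positions 1 and 3, with $c$ and $d$ vacant, identifies their roots. Taking one of them to be a single site simply raises the level.
- Placing a realized tree in position 2 with its root at $c$, and occupying $a$ but nothing else, adds a new root above the old one.

These constructions generate all rooted trees. Leaving $a$ vacant in the second one puts the tree in a sealed block.

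Next, let $2F(h)$ be the lowest energy of a rooted tree with its root down, minus that with its root up. Minimizing over the children of the root gives

$$F=h-\sum_{\rm children}\max\{-1,\min(1,F_{\rm child})\}.\tag{24}$$

Fix $h_0=\nu/\nu'>0$, with integers $\nu,\nu'\ge1$, and take $h$ close to $h_0$. A star with many leaves has $F<-1$. A root with two such stars as children has $F=h+2>1$. Attaching these two kinds of children shifts the $F$ of any root by any integer we choose.

In particular there is a tree with $F=h-\lfloor h_0\rfloor$, which lies in $(-1,1)$ near $h_0$. Attach $\nu'+1$ copies of it to a new root, and shift by an integer to obtain $F=\nu-\nu'h$. The two conditional ground-state energies cross at $h_0$ with different slopes, so $M_\Gamma$ jumps there. Isolated spins give a jump at $h=0$, and negative fields follow by symmetry.

For every $0<x<1$, therefore, *the ground-state magnetization is discontinuous exactly at the rational fields*. It has no plateau and does not saturate at any finite field. As $T\to0$, the susceptibility converges weakly to a sum of delta peaks at all the rationals. Dilution changes the weights of these peaks but not their positions, so the drift seen in [9] at $T=0.05$ is not a motion of the zero-temperature transitions.

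## 6. Conclusion

Keeping the law of the block partition function gives the exact quenched free energy of this model, and shows that the replica scheme of [9] is a one-sided bound with an extensive error in zero field. The departure from Arrhenius behaviour that the scheme suggested near $x=0.5$ is a true property of the infinite system. It comes from excitations of fixed energy whose entropy grows with their size, and it disappears at both weak and strong dilution.

Several questions remain open. We have not determined the exponent of the power law, and our value of $\alpha$ is very large. The lower bound concerns the integrated specific heat, and not $C_v$ at each temperature. The edges of the gapless region are also not located; in particular, our bounds do not decide the case $x=0.3$. The proof of (20) applies unchanged to any dilution at which (14) can be verified, a condition that involves only the integer couplings $k$.

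## Appendix A. Recursion relations at weak dilution

Leave all blocks of level 0 unmarked. Mark an odd block if it has a vacant middle site or a marked sub-block. Mark an even block if it has a vacant middle site or at least two marked sub-blocks. By the repair property of Section 3, unmarked blocks are regular.

Put $\mathcal N=0$ for an unmarked block and $\mathcal N=1+\sum_i\mathcal N_i$ for a marked one. Then (9) gives

$$|\theta|\le\mathcal N\ln4+(3\mathcal N+1)\ln2 .$$

Let $X_r=[1.01^{\mathcal N}\,\mathbf 1_{\rm marked}]$ at level $r$, so that $X_0=0$ and $[1.01^{\mathcal N}]\le1+X_r$. As long as $X_r\le0.01$, a union bound gives

$$X_{r+1}\le1.1\,(2x+4X_r)\quad(r\text{ even}),\qquad X_{r+1}\le1.1\,(2x+6X_r^2)\quad(r\text{ odd}).\tag{A.1}$$

For $x\le1/2000$, induction yields $X_r\le4x$ on even levels and $X_r\le20x$ on odd levels. Irregular blocks therefore have probability at most $20x$, and $\theta_r$ has an exponential tail uniformly in $r$.

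## Appendix B. Recursion relations at intermediate dilution

We prove (14). Besides $P,p,q$, we use $Q=1-P$, $t={\rm Prob}(k\ge2)$ and $n={\rm Prob}(k\le-1)$.

By (6), $k'=1$ if both middle sites are vacant, and $k'=1-{\rm sgn}(k_1k_2)\min(|k_1|,|k_2|)$ if only $c$ is occupied. If both are occupied,

$$k'=1+\min(1,\,k_1+k_2,\,k_3+k_4,\,1+k_1+k_2+k_3+k_4)-\min(k_1+k_4,\,k_2+k_3,\,1+k_1+k_3,\,1+k_2+k_4).$$

For non-negative inputs this gives the following cases, where letters denote positive entries.

| Inputs | Symmetric copies | $k'$ |
|---|---|---|
| $(k_1,k_2,k_3,k_4)$ | 1 | $2-\min(k_1+k_4,\,k_2+k_3,\,1+k_1+k_3,\,1+k_2+k_4)$ |
| $(0,k_2,k_3,k_4)$ | 4 | $2-\min(k_4,\,1+k_3)$ |
| $(k_1,k_2,0,0)$ | 2 | $1-\min(k_1,k_2)$ |
| $(k_1,0,0,k_4)$ | 2 | $2$ |
| all others | | $1$ |

If $k_1<0$ and the other inputs lie in $\{0,1\}$, then $k'=1+k_2-k_4$. We treat as an error term the remaining cases with both middle sites occupied, together with the case of two negative inputs and one vacancy. Their probability is at most $D=2xyn^2+y^2(12nt+6n^2)$. Collecting terms,

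$$t'\le2y^2P^2q^2+4nyP(x+yq)+D\le\tfrac18y^2+n+D,\qquad n'\le(2xy+4y^2)t^2+D,\tag{B.1}$$

$$0\le Q'-2xyP^2-y^2(P^4+2P^2q^2)\le4y^2(qP^2t+npq)+D .\tag{B.2}$$

In (B.1) we used $PQ\le\frac14$ and $4yP(1-yP)\le1$ for the first bound, and $P^2-p^2\le2Pt$ for the second.

Initially $t=n=0$. By (B.1), the bounds $t\le\bar t$, $n\le\bar n$ and $D\le\bar D$ then hold at every level, with the values given in the table below. Define

$$\begin{aligned}
\phi(P)&=1-2yP^2+4y^2P^3-3y^2P^4, & f(P)&=\phi(P)-4y^2(\bar t+\bar n)PQ-\bar D,\\
H(P)&=1-\phi(P)-4y^2\bar nP^2, & M(P)&=4yP(\beta-yPQ),
\end{aligned}$$

where $\beta=1-y(\bar t+2\bar n)$. Substituting $q=Q-n$ and $p=P-t$ in (B.2) and (13) gives

$$P'\ge f(P),\qquad Q'\ge H(P),\qquad\mu\ge M(P).\tag{B.3}$$

Since $\phi''\le-4y+4y^2$, the function $f$ is concave on $[0,1]$. It is decreasing because its slope at 0 is negative. Differentiation shows that $H$ and $M$ are increasing. Finally, $\ln M$ is concave, because

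$$(\partial_PM)^2-M\,\partial_P^2M=16y^2\{(\beta-yP)^2-y^2P^2Q(3P-1)\}\ge16y^2\{(\beta-y)^2-y^2/3\}>0 .$$

We use the following constants.

| | $0.5\le y\le0.6$ | $0.45\le y\le0.5$ |
|---|---|---|
| $\bar t,\ \bar n,\ \bar D$ | $0.06,\ 0.01,\ 0.003$ | $0.036,\ 0.003,\ 0.0004$ |
| $Q_0,\ v_0$ | $0.09,\ 0.2$ | $0.13,\ 0.22$ |
| lower bound $v_1$ on $yf(1)$ | $0.094$ | $0.124$ |
| lower bound on $yf(1-Q_0)$ | $0.201$ | $0.225$ |
| resulting lower bound $v_2$ on the slope of the chord | $1.18$ | $0.77$ |
| lower bound $\Lambda$ on $H(P)/(yP)^2$ for $yP\le v_0$ | $2.29$ | $2.8$ |
| lower bound $P_0$ on $f(v_0/y)$ | $0.865$ | $0.836$ |
| lower bound on $M(v_0/y)$ | $0.654$ | $0.753$ |
| lower bound on $M(P_0)$ | $1.559$ | $1.383$ |

The ratio $H(P)/(yP)^2=2/y-4P+3P^2-4\bar n$ is smallest at $P=v_0/y$. Each function being bounded is then monotone in $y$ on its range, so each entry needs a single evaluation. The evaluation is at the upper end for $v_1$, $\Lambda$ and $M(v_0/y)$, and at the lower end for the others.

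Concavity and monotonicity of $f$ give $yP_{r+1}\ge\min(v_1+v_2Q_r,\,v_0)$. Hence

$$Q_{r+2}\ge\min\{\Lambda(v_1+v_2Q_r)^2,\ \Lambda v_0^2\}>0 .$$

In both columns $\Lambda v_0^2>Q_0$, and

$$\Lambda(v_1+v_2Q)^2\ge4\Lambda v_1v_2\,Q\ge1.01\,Q .$$

It follows that $Q_r\ge Q_0$ for all large $r$, and then that $yP_r\ge v_0$ for all large $r$.

On the interval $v_0/y\le P\le1-Q_0$, the function $\ln M(P)+\ln M(f(P))$ is concave, so its minimum is at an endpoint. We have $f(v_0/y)\ge P_0$, $f(1-Q_0)\ge v_0/y$ and $1-Q_0\ge P_0$. At both endpoints, therefore,

$$M(P)\,M(f(P))\ge M(v_0/y)\,M(P_0).$$

The right side is at least $0.654\times1.559>1.01$ in the first column and $0.753\times1.383>1.01$ in the second. Together with (B.3), this proves (14).
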